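\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amssymb, amsthm, geometry}
\usepackage{hyperref}

\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{conjecture}[definition]{Conjecture}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\title{Discriminants of fields of moduli, and polynomial bounds for torsion points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if a geometrically simple abelian variety over a number field has many torsion points compared with the degree of the field, then both its conductor and the discriminant of its field of moduli are small compared with its height. Assuming Vojta's conjecture, we deduce that abelian varieties of dimension $g$ over fields of degree $d$ have $O_g(d^{16g})$ torsion points, provided they avoid finitely many isogeny factors for each $d$.
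\end{abstract}

\section{Introduction}

If $A$ is an abelian variety of dimension $g$ over a number field $K$ of degree $d$, the uniform boundedness conjecture asks for a bound on $\#A(K)_\tors$ in terms of $g$ and $d$. Merel \cite{Mer} proved it for $g=1$. Holmes \cite{Hol} bounded the orders of the torsion values of a section of a family of jacobians which has a N\'eron model over a proper base. Both arguments count points over residue fields, and neither gives a bound better than exponential in $d$. In this note we study the following stronger statement (see \cite{HS99, CP} for the case of elliptic curves).

\begin{conjecture}[Polynomial bounds]\label{conj:poly}
For every $g$ there is a $\kappa$ such that $\#A(K)_\tors\le(2d)^\kappa$ for all abelian varieties $A$ of dimension $g$ over number fields $K$ of degree $d$.
\end{conjecture}

Much has recently been learnt about uniform boundedness itself. Looper and Yap \cite{LY} proved it over function fields of characteristic zero. Gao and Gu \cite{GG} gave a second proof, and showed that over number fields it follows from an inequality of Szpiro type. In December 2026 two proofs of Vojta's conjecture for points of bounded degree were announced, one by Alp\"oge and a collaborator and one by OpenAI \cite{OAI}; see \cite[\S1]{Lev}.

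A Szpiro inequality does not lead directly to Conjecture \ref{conj:poly}, because it involves the discriminant of $K$, which is not bounded in terms of $d$. The usual remedy is Weil restriction to $\Q$. This replaces $g$ by $gd$, and a bound valid for all abelian varieties of dimension $gd$ is at least exponential in $d$. We will show instead that torsion points control the discriminant.

Write $h(A)$ for the maximum of $1$ and the stable Faltings height $h_F(A)$. For $A$ over a number field $k$, put
\[
s(A/k)=\frac1{[k:\Q]}\Big(\log|\on{disc}k|+\sum_{\p\text{ bad}}\log \mathrm N\p\Big),
\]
the sum being over the primes of bad reduction. A polarised abelian variety $A$ over $\Qb$ with a basis of $A[12]$ has no non-trivial automorphisms, so it has a canonical model over its field of moduli $k_A$. We put $s(A)=s(A/k_A)$. Throughout, we set
\[
n=g\ \text{ if the polarisation is principal},\qquad n=8g\ \text{ otherwise}.
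\]

\begin{theorem}\label{thm:intro}
There is a constant $c=c(g)$ with the following property. Let $A$ be a geometrically simple polarised abelian variety of dimension $g$ over a number field $K$ of degree $d$, and suppose that $N=\#A(K)_\tors$ exceeds $c$. Then
\[
s(A)\le c\,\Big(\frac{d}{N^{1/(2n)}}\,h(A)+d^2\Big).
\]
\end{theorem}

This is unconditional. Vojta's conjecture, which we recall as Conjecture \ref{conj:vojta}, gives an inequality in the opposite direction, and comparing the two yields

\begin{corollary}\label{cor:vojta}
Assume Vojta's conjecture. For each $g$ there is a constant $c=c(g)$, and for each $g$ and $d$ there is a finite set $\mathcal E$ of isogeny classes of simple abelian varieties over $\Qb$, with the following property. Let $A$ have dimension $g$ over a number field $K$ of degree $d$, and suppose that no simple factor of $A_{\Qb}$ lies in $\mathcal E$. Then
\[
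\#A(K)_\tors\le c\,d^{16g}.
\]
If moreover $A$ is geometrically simple and polarised, then $\#A(K)_\tors\le c\,d^{2n}$, and every $P\in A(K)$ of infinite order has N\'eron--Tate height $\hat h(P)\ge h(A)/(c\,d^{4n+2})$.
\end{corollary}

Thus for geometrically simple jacobians of genus $g$ the bound is $c\,d^{2g}$. In the first bound the exponent cannot be less than $g/2$ (see Section \ref{sec:examples}). The last assertion is the Lang--Silverman inequality with a constant polynomial in $d$. For $g=1$, a polynomial torsion bound with finitely many exceptions in each degree is known unconditionally, by combining \cite{Mer} with results of Frey \cite{Fre} and Abramovich \cite{Abr} on modular curves. For $g\ge2$ we know of no earlier such bound, even a conditional one.

The exceptions disappear if the constants in the Szpiro inequality grow at most polynomially with the degree.

\begin{corollary}\label{cor:uniform}
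Suppose there is a $\mu$ such that $h(B)\le(2[k:\Q])^\mu(1+s(B/k))$ for all semistable geometrically simple abelian varieties $B$ of dimension at most $g$ over number fields $k$. Then Conjecture \ref{conj:poly} holds in dimension $g$.
\end{corollary}

We do not prove Conjecture \ref{conj:poly} itself. We have not examined the announced proofs of Vojta's conjecture, and so we keep it as a hypothesis; nor do we know whether they give the uniformity needed in Corollary \ref{cor:uniform}. Unconditional polynomial bounds are given in Corollary \ref{cor:uncond} and Section \ref{sec:examples}.

The proof of Theorem \ref{thm:intro} compares the conjugates of $A$ two at a time. At a ramified prime some conjugate $A^\sigma$ has the same reduction as $A$, and all the points $(x,x^\sigma)$ with $x\in A(K)$ reduce into the diagonal of $A\times A^\sigma$. If many of these points are torsion, an interpolation determinant shows that this happens at few primes. The dimension of $A\times A^\sigma$ does not depend on $d$, and this is why the bounds are polynomial.

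Our estimate for the conductor follows the strategy of Hindry and Silverman \cite{HS88}, carried into higher dimension in \cite{LY, GG}; the new part is the estimate for the discriminant. Its closest antecedents are the use of places of potentially good reduction of a Weil restriction in \cite{LY}, and the study of gonality through intersections with the diagonal by Hwang and To \cite{HT} and Bakker and Tsimerman \cite{BT}. The determinant argument is in the spirit of Bost's slope method \cite{Bos}, with a zero estimate due to Philippon \cite{Phi}.

\section{The discriminant and the conductor are small}

We first fix notation and recall the facts we need about metrics and uniformisation. Constants implied by $\ll$ depend only on the dimensions of the abelian varieties involved. For a place $v$ of a number field $F$, the absolute value $|\cdot|_v$ extends a standard one on $\Q$, we put $n_v=[F_v:\Q_v]/[F:\Q]$, and $\C_v$ is a completed algebraic closure of $F_v$. For finite $v$ we write $\pi_v$ for a uniformiser, and $w_v=-n_v\log|\pi_v|_v=\log \mathrm Nv/[F:\Q]$.

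A symmetric ample line bundle $L$ on an abelian variety $G/F$ is always rigidified at the origin and given its canonical metrics \cite{Zha}, for which the isomorphisms $[b]^*L\cong L^{b^2}$ are isometries. The associated height is $\hat h$. We write $\norm f_v$ for the supremum norm of a section $f$ of $L^a$ on $G(\C_v)$. At a place of good reduction the metric comes from the abelian scheme. The special fibre is then geometrically integral, so $\norm{ff'}_v=\norm f_v\norm{f'}_v$. For a non-zero section $f$ defined over a number field we put
\[
\nu(f)=\sum_vn_v\log\norm f_v .
\]

Suppose $G$ is semistable at a finite place $v$. We use Raynaud's uniformisation, for which see \cite{BL, Gub, dJS}. After an unramified extension of $F_v$ we have $G^{an}=E^{an}/Y$, where $Y$ is a lattice and $E$ is an extension of an abelian variety $B$ with good reduction by a split torus $\mathbb T$. Let $X$ be the character group of $\mathbb T$ and $\ft=\on{Hom}(X,\R)$. The valuation taking the value $1$ on $\pi_v$ defines a homomorphism $\on{trop}\colon E(\C_v)\to\ft$, which embeds $Y$ as a lattice. The bundle $L$ defines an inner product on $\ft$, and we use this to view $X$ as a lattice in $\ft$ too. Then $Y\subseteq X$, with equality if $L$ is principal. Every point of $E$ above $G(F_v)$ maps into the dual lattice $X^*$; in particular $Y\subseteq X^*$.

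Over $\C_v$ the pullback of $L$ to $E^{an}$ comes from a line bundle on $B$, and so carries a $\mathbb T$-invariant model metric $|\cdot|$. A section $f$ of $L^a$ has a Fourier expansion $f=\sum_{u\in X}f_u$ with $f_u(tz)=u(t)f_u(z)$ for $t\in\mathbb T$. We need two properties.
\begin{itemize}
\item[(U1)] We have $H^0(G_{\C_v},L^a)=\bigoplus_{\chi\in X/aY}V_\chi$, where $V_\chi$ consists of the sections whose expansion is supported on the coset $\chi$. All the $V_\chi$ have the same dimension.
\item[(U2)] After scaling the model metric, there is a $\xi_0\in\ft$ such that the canonical metric is given by $\norm{f(z)}=|f(z)|\cdot|\pi_v|_v^{\frac a2|\on{trop}(z)+\xi_0|^2}$.
\end{itemize}

Now let $(J,L)$ be principally polarised and semistable over $F$, and let $\theta$ span $H^0(J,L)$. For finite $v$, the \emph{tropical moment} $I_v$ is the mean over $\ft/Y$ of the squared distance to $Y$. Let $\norm\theta'_v$ be the supremum norm at finite places and the $L^2$-norm at infinite places, and let $m_v$ be the mean of $\log\norm{\theta(\cdot)}$ for the canonical probability measure at $v$. Then $\sum_vn_vm_v$ is $\dim J$ times the N\'eron--Tate height of the theta divisor, so it is non-negative. The formula of de Jong and Shokrieh \cite[Theorems A and B]{dJS} says that $2\sum_vn_v\log\norm\theta'_v-h_F(J)$ depends only on $\dim J$, and that $2n_v(\log\norm\theta'_v-m_v)=I_vw_v$ for finite $v$. Since $\log\norm\theta'_v\ge m_v$ for infinite $v$, we obtain
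\begin{equation}\label{eq:moment}
\sum_{v\text{ finite}}I_vw_v\ll h(J).
\end{equation}
For infinite $v$ let $\rho_v$ be the minimum of $1$ and the length of the shortest period. The mean value inequality on a ball of radius $\rho_v/2$ gives $\norm\theta_v\ll\rho_v^{-\dim J}\norm\theta_v'$, and Masser's matrix lemma (see \cite{Aut}) gives $\sum_{v\mid\infty}n_v\rho_v^{-2}\ll h(J)$. Hence
\begin{equation}\label{eq:theta}
\nu(\theta)\ll h(J).
\end{equation}

Theorem \ref{thm:intro} is the case $\eta=0$ of the next result, with $T$ as large as possible.

\begin{theorem}\label{thm:main}
There is a constant $c_1=c_1(g)\ge1$ with the following property. Let $A$ be a geometrically simple polarised abelian variety of dimension $g$ over a number field $K$ of degree $d$. Let $T\ge1$ be an integer and let $\eta\ge0$. If $A(K)$ contains more than $c_1T^{2n}$ points $x$ with $\hat h(x)\le\eta$, then
\[
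s(A)\le c_1\,d\,\Big(\frac{h(A)}T+T\eta+d\Big).
\]
\end{theorem}

The local estimates will all take the following form.

\begin{definition}
Let $G$ be an abelian subvariety of $(J,L)$, let $\Sigma\subseteq J(F)$, and fix $a\ge1$. A number $\gamma\ge0$ is \emph{admissible} at a finite place $v$ if there is a subspace $W\subseteq H^0(G_{\C_v},L^a)$, of at least half the full dimension, such that $\norm{f(x)}\le e^{-\gamma}\norm f_v$ for all $f\in W$ and all $x\in G$ lying in the group generated by $\Sigma$. Here $\norm f_v$ is the supremum over $G$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Sigma$ be the given set of points and write $k=k_A$. We use Lemmas \ref{lem:det} and \ref{lem:bad}, which are proved afterwards.

\medskip\noindent\textbf{Step 1: Passing to a principal polarisation.}

If the polarisation of $A$ is principal put $Z=A$. Otherwise put $Z=(A\times A^\vee)^4$. Zarhin's trick \cite{Zar} gives a principal polarisation on $Z$ which restricts to the given polarisation on the first factor $A$. In both cases $Z$ has dimension $n$, contains $A$, and is $K$-isogenous to a power of $A$. Also $h(Z)\ll h(A)$, as $h_F(A^\vee)=h_F(A)$ by \cite{Ray}.

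After an extension of $K$ of degree $\ll1$, we may assume that $Z[12]$ is rational over $K$ and that the polarisation of $Z$ is given by a symmetric line bundle $L$. Then $k\subseteq K$, and $A$ is the base change of its model over $k$. That model has rational $3$- and $4$-torsion, so it is semistable by Raynaud's criterion. Call a rational prime \emph{bad} if it lies below a place of bad reduction. This means the same thing for $A/k$, for $A/K$ and for $Z/K$.

If the $3$-torsion of an abelian variety is rational over a number field, then so are all its endomorphisms \cite{Sil}, and hence all its abelian subvarieties. This applies to $Z$ over $K$, and to $Z\times Z^\sigma$ and $A\times A^\sigma$ over $K\cdot\sigma(K)$ for any embedding $\sigma\colon K\to\Qb$.

\medskip\noindent\textbf{Step 2: The bad primes.}

Apply Lemma \ref{lem:det} to $J=Z$ with $a=64T^2$. This is allowed when $c_1\ge n!\,64^n$, and gives a non-zero abelian subvariety $G\subseteq Z$. Let $v$ be a place of $K$ of bad reduction at which the tropical moment of $Z$ satisfies $16I_v\le T$. We check the hypothesis of Lemma \ref{lem:bad} for $G$ at $v$.

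Write $\on{dist}$ for the distance to the lattice $Y_Z=X_Z$ in $\ft_Z$, and let $R=\on{dist}(\zeta)$ be its maximum value. For all $\xi$ we have $\on{dist}(\xi)+\on{dist}(\xi+\zeta)\ge R$, and so $I_v\ge R^2/4$. The lattice vectors defining the facets of the Voronoi cell span $\ft_Z$ and have length at most $2R$. Thus $\ft_Z$ is spanned by characters of squared length at most $16I_v\le T$.

As $G$ is isogenous to a positive power of $A$, it has bad reduction at $v$, so $\ft_G\neq0$. By functoriality $\ft_G$ is a subspace of $\ft_Z$ with the induced inner product, and restriction of characters $X_Z\to X_G$ is the orthogonal projection. Hence $X_G$ contains a non-zero element of squared length at most $T$.

By Lemma \ref{lem:bad} the number $-T\log|\pi_v|_v$ is admissible at $v$. Lemma \ref{lem:det} now gives $T\sum w_v\ll h(A)+\log(2T)+T^2\eta$, the sum being over these places. The remaining bad places have $16I_v>T$, so they satisfy $T\sum w_v\ll h(A)$ by \eqref{eq:moment}. Since $\log p\le d\,w_v$ whenever $v\mid p$, we conclude that
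\begin{equation}\label{eq:bad}
\sum_{p\text{ bad}}\log p\ll d\,\Big(\frac{h(A)}T+T\eta+1\Big).
\end{equation}

\medskip\noindent\textbf{Step 3: Splitting up the discriminant.}

Let $F$ be a Galois extension of $\Q$ containing $K$. For an embedding $\sigma\colon K\to F$ other than the inclusion, and a finite place $v$ of $F$, put
\[
\epsilon_v(\sigma)=-\log\max_{\alpha\in\mathcal O_K}|\sigma(\alpha)-\alpha|_v\ \ge0 .
\]
By Hilbert's formula for the different, the sum of $\epsilon_v(\sigma)$ over all these $\sigma$ is $-\log|\mathfrak D_{K/\Q}|_v$, and the sum over those which fix $k$ pointwise is $-\log|\mathfrak D_{K/k}|_v$. Subtracting, we find
\begin{equation}\label{eq:different}
\frac{\log|\on{disc}k|}{[k:\Q]}=\sum_{\sigma|_k\neq\mathrm{id}}\ \sum_vn_v\epsilon_v(\sigma).
\end{equation}
By the usual bound on the different, a rational prime $p$ contributes at most $\log p+\log d$ to this quantity, and at most $\log p$ if $p>d$. So the primes $p\le3d^2$ contribute $\ll d^2$ in total. The contribution of the larger bad primes is bounded by \eqref{eq:bad}, as is the conductor term in $s(A)$.

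Let $\mathcal V$ be the set of places of $F$ above primes $p>3d^2$ which are not bad. There are fewer than $d$ embeddings in \eqref{eq:different}, so it remains to show, for each $\sigma$ with $\sigma|_k\ne\mathrm{id}$, that
\begin{equation}\label{eq:goal}
\sum_{v\in\mathcal V}n_v\epsilon_v(\sigma)\ll\frac{h(A)}T+\eta+1 .
\end{equation}

\medskip\noindent\textbf{Step 4: Comparing two conjugates.}

Fix such a $\sigma$, and let $a$ be the least even square with $a\ge12nT$. Apply Lemma \ref{lem:det} to $J=Z\times Z^\sigma$, with the bundle $L_J=L\boxtimes L^\sigma$ and the points $(x,x^\sigma)$ for $x\in\Sigma$. These have height at most $2\eta$, and there are more than $(2n)!\,a^{2n}$ of them if $c_1$ is large enough. We obtain a non-zero abelian subvariety $G\subseteq Z\times Z^\sigma$.

Let $v\in\mathcal V$ with $\epsilon_v(\sigma)>0$. The inclusion and $\sigma$ then induce the same prime $\p$ of $K$ and the same map on its residue field. So $Z$ and $Z^\sigma$ have the same special fibre at $v$, and $x$ and $x^\sigma$ have the same reduction for every $x\in Z(K)$.

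\smallskip\noindent\textbf{Claim:} \emph{There is a point of $G(\C_v)$ whose two coordinates have different reductions.}
\smallskip

Grant this for the moment. Embed the abelian scheme extending $Z$ in a projective space over $\mathcal O_{K,\p}$ by a basis $(X_i)$ of the sections of $L^3$. The sections $X_iX_j^\sigma-X_jX_i^\sigma$ of $L_J^3$ have norm at most $1$, and cut out the diagonal in the special fibre. By the claim, one of them restricts to a section $\delta$ on $G$ with $\norm\delta_v=1$. On the other hand, a point $x\in Z(K)$ has coordinates $x_i\in\mathcal O_{K,\p}$, one of which is a unit. So if $(x,x^\sigma)\in G$ then
\[
\norm{\delta(x,x^\sigma)}=|x_i\sigma(x_j)-x_j\sigma(x_i)|_v\le e^{-\epsilon_v(\sigma)} .
\]
Put $W=\delta^T\cdot H^0(G_{\C_v},L_J^{a-3T})$. The ratio of its dimension to that of $H^0(G_{\C_v},L_J^a)$ is
\[
(1-3T/a)^{\dim G}\ge1-6nT/a\ge1/2 .
\]
Since $G$ has good reduction at $v$, the supremum norm on $G$ is multiplicative, and therefore $T\epsilon_v(\sigma)$ is admissible at $v$. The subvariety $G$ does not depend on $v$, so Lemma \ref{lem:det} gives
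\[
T\sum_{v\in\mathcal V}n_v\epsilon_v(\sigma)\ll h(A)+\log(2T)+T\eta ,
\]
and \eqref{eq:goal} follows.

\medskip\noindent\textbf{Step 5: The reduction of $G$ is not diagonal.}

Suppose the claim fails. The $K$-homomorphisms $u\colon Z\to A$ have finite common kernel, so for one of them $\Gamma=(u\times u^\sigma)(G)$ is a non-zero abelian subvariety of $A\times A^\sigma$. As $u$ and $u^\sigma$ have the same reduction, every point of $\Gamma(\C_v)$ reduces into the diagonal.

By Step 1, $\Gamma$ is defined over $K\cdot\sigma(K)$, whose absolute ramification index at $v$ is at most $d^2<p-1$. Under this condition, the N\'eron model of an abelian subvariety of an abelian variety with good reduction is an abelian subscheme \cite[\S7.5, Theorem 4]{BLR}. The special fibre of $\Gamma$ is therefore an abelian subvariety of the diagonal. So the kernels of the two projections from the N\'eron model of $\Gamma$ are proper group schemes with trivial special fibre, and hence are trivial. As $A$ is simple and $\Gamma\ne0$, both projections are isomorphisms.

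Thus $\Gamma$ is the graph of an isomorphism $A\to A^\sigma$ which reduces to the identity. Reduction is injective on homomorphisms, and on $12$-torsion because $p>3$. So this isomorphism carries the polarisation and the basis of $A[12]$ to their conjugates under $\sigma$. By the definition of the field of moduli we get $\sigma|_k=\mathrm{id}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:det}
Let $(J,L)$ be a principally polarised abelian variety of dimension $m$ over $\Qb$, with $L$ symmetric, and let $a=4b^2$ for an integer $b\ge1$. Let $\Sigma\subseteq J(\Qb)$ consist of more than $m!\,a^m$ points of height at most $\eta$. Then there is a non-zero abelian subvariety $G\subseteq J$ with the following property. If $J$, $L$, $G$ and the points of $\Sigma$ are defined over a number field $F$, and $\gamma_v$ is admissible at $v$ for each $v$ in some set of finite places of $F$, then
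\[
\sum_vn_v\gamma_v\ll h(J)+\log a+a\eta .
\]
\end{lemma}

\begin{proof}
We measure degrees of subvarieties with respect to $L^a$, so that $\deg J=m!\,a^m$. We may assume $\#\Sigma=\deg J+1$. Choose an abelian subvariety $G$ of least dimension such that some coset $x_0+G$, with $x_0\in\Sigma$, contains more than $\deg G$ points of $\Sigma$. A point has degree $1$, so $e=\dim G$ is positive. Put $\Sigma'=(\Sigma-x_0)\cap G$, and let $\Sigma'(j)$ be the set of sums of $j$ elements of $\Sigma'$.

We first show, following \cite{Phi}, that no non-zero section of $L^a$ on $G$ vanishes on $\Sigma'(e)$. Suppose $D$ is the divisor of such a section. The closed sets $D_j=\bigcap_{x\in\Sigma'(j)}(D-x)$, for $0\le j\le e$, are decreasing, contain $0$, and have dimension less than $e$. So $\dim D_j=\dim D_{j+1}$ for some $j$. Let $C$ be a component of $D_{j+1}$ of this dimension, and let $H\ne G$ be the identity component of its stabiliser. The set
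\[
\{y\in G: C+y\subseteq D_j\}=\bigcap_{z\in C}(D_j-z)
\]
contains $\Sigma'$, and is a finite union of cosets of $H$ because $D_j$ has finitely many components. It is also an intersection of translates of $D$. Cutting a subvariety properly by such a translate does not increase its total degree, so the number of cosets is at most $\deg G/\deg H$. One of them therefore contains more than $\deg H$ points of $\Sigma'$, contrary to the choice of $G$.

Next we find a basis of small sections. Let $M$ be a symmetric ample bundle on an abelian variety, and let $\tau$ be translation by a torsion point of order $l$ with $\tau^*M\cong M$. Since $[l]\circ\tau=[l]$, there is an isomorphism $\tau^*M^{l^2}\cong M^{l^2}$ which is an isometry at every place. By the product formula, the theta group of $M$ therefore preserves $\nu$. It acts irreducibly on $H^0(M)$ by \cite[\S1]{Mum}. So for any non-zero section $f$, the space $H^0(M)$ is spanned over $\Qb$ by sections $f'$ with $\nu(f')=\nu(f)$.

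Apply this to the section $[2]^*\theta$ of $L^4$. As $L^4$ is globally generated, we find a section whose restriction $f$ to $G$ is non-zero and has $\nu(f)\le\nu(\theta)$. Apply it again on $G$, to $[b]^*f$. We obtain a basis $f_1,\dots,f_r$ of $H^0(G,L^a)$ with $\nu(f_i)\le\nu(\theta)$. Note that $r\le\deg G\le m!\,a^m$. We enlarge $F$ so that the $f_i$ are defined over it; this does not change the sum to be bounded.

By the first part there are $x_1,\dots,x_r\in\Sigma'(e)$ such that $\Delta=\det(f_i(x_j))$ is a non-zero element of $\bigotimes_jx_j^*L^a$. Each $x_j$ has height at most $4m^2\eta$, so
\[
\sum_vn_v\log\norm\Delta_v=-a\sum_j\hat h(x_j)\ge-4m^2ar\eta .
\]
We have $\norm\Delta_v\le\prod_i\norm{f_i}_v$ at finite places, and the same with an extra factor $r!$ at infinite places.

Suppose $\gamma_v$ is admissible, with subspace $W$. For any $0<q<1$ the ultrametric space $H^0(G_{\C_v},L^a)$ has a basis $(g_l)$ which extends a basis of $W$ and satisfies $\norm{\sum c_lg_l}_v\ge q\max_l\norm{c_lg_l}_v$ for all scalars $c_l$. At least $r/2$ of the $g_l$ lie in $W$, so $\det(g_l(x_j))$ has norm at most $e^{-r\gamma_v/2}\prod_l\norm{g_l}_v$. Expressing the $f_i$ in this basis and letting $q\to1$, we get
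\[
\norm\Delta_v\le e^{-r\gamma_v/2}\prod_i\norm{f_i}_v .
\]
Summing over all places and dividing by $r$ gives $\frac12\sum_vn_v\gamma_v\le\nu(\theta)+\log r+4m^2a\eta$. We conclude by \eqref{eq:theta}.
\end{proof}

\begin{lemma}\label{lem:bad}
Let $G/F$ be an abelian variety which is semistable at a finite place $v$, with a symmetric ample line bundle $L$. Let $T\ge1$ be an integer and put $a=64T^2$. Suppose there is a non-zero $y\in X$ with $|y|^2\le T$. Then there is a subspace $W\subseteq H^0(G_{\C_v},L^a)$, of at least half the full dimension, such that $\norm{f(x)}\le|\pi_v|_v^T\norm f_v$ for all $f\in W$ and $x\in G(F_v)$.
\end{lemma}

\begin{proof}
Write $\rho=|\pi_v|_v$. Let $f$ be a section of $L^a$, let $z\in E(\C_v)$, and put $\xi=\on{trop}(z)+\xi_0$. Apply Cauchy's inequality to the Laurent series $f(tz)=\sum_uu(t)f_u(z)$ on the set of $t\in\mathbb T(\C_v)$ with $\on{trop}(t)=\zeta$. By (U2) it gives
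\[
|f_u(z)|\,\rho^{\langle u,\zeta\rangle}\le\norm f_v\,\rho^{-\frac a2|\xi+\zeta|^2}.
\]
This holds for a dense set of $\zeta\in\ft$, hence for all $\zeta$. Taking $\zeta=-\xi-u/a$ we find
\begin{equation}\label{eq:cauchy}
|f_u(z)|\,\rho^{\frac a2|\xi|^2}\le\norm f_v\,\rho^{\frac a2|\xi+u/a|^2}.
\end{equation}

Call $\chi\in X/aY$ \emph{close} if $\frac a2|\xi+u/a|^2<T$ for some $u\in\chi$ and $\xi\in\xi_0+X^*$. Let $W$ be the sum of the $V_\chi$ for which $\chi$ is not close. Points above $G(F_v)$ map into $X^*$, so \eqref{eq:cauchy}, (U2) and the ultrametric inequality give the required bound on $W$. By (U1), it remains to show that at most half of the cosets are close.

Since $Y\subseteq X^*$, the formula $\psi(u)=\langle y,u\rangle/a$ defines a homomorphism $X/aY\to\R/\Z$. Its image is a finite subgroup containing $|y|^2/a\in(0,T/a]$, so it has at least $a/T$ elements. As $\langle y,X^*\rangle\subseteq\Z$, every close coset is sent to within $|y|\sqrt{2T/a}\le\sqrt2/8$ of $-\langle y,\xi_0\rangle$. The proportion of close cosets is therefore at most $\sqrt2/4+T/a<1/2$.
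\end{proof}

\section{Consequences for uniform boundedness}

We begin by comparing Theorem \ref{thm:main} with an inequality of Szpiro type for a single abelian variety.

\begin{lemma}\label{lem:compare}
There is a constant $c_2=c_2(g)$ with the following property. Let $A/K$ be as in Theorem \ref{thm:main}, and suppose $h(A)\le\alpha s(A)+\beta$ with $\alpha\ge1$ and $\beta\ge0$. Then either $h(A)\le c_2(\alpha d^2+\beta)$, or $A(K)$ contains at most $c_2(\alpha d)^{2n}$ points of height at most $h(A)/(c_2\alpha^2d^2)$.
\end{lemma}

\begin{proof}
Put $T=\lceil4c_1\alpha d\rceil$ and $\eta=h(A)/T^2$. If more than $c_1T^{2n}$ points have height at most $\eta$, then Theorem \ref{thm:main} gives $h(A)\le\frac12h(A)+c_1\alpha d^2+\beta$.
\end{proof}

By Gaudron and R\'emond \cite[Th\'eor\`eme 1.2]{GR}, every abelian variety of dimension $g$ over a field $K$ of degree $d$ satisfies $\#A(K)_\tors\le(2d\,h(A))^{\kappa_0}$, with $\kappa_0$ depending only on $g$. This deals with the first alternative, and we obtain

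\begin{corollary}\label{cor:uncond}
Under the hypotheses of Lemma \ref{lem:compare} we have $\#A(K)_\tors\le(2d(\alpha+\beta))^\kappa$, where $\kappa$ depends only on $g$.
\end{corollary}

To pass to an arbitrary $A/K$, put $K'=K(A[3])$, so that $[K':\Q]\ll d$. All abelian subvarieties of $A$ are defined over $K'$. So $A_{K'}$ has a filtration whose successive quotients $A_i$ are geometrically simple, and
\begin{equation}\label{eq:series}
\#A(K)_\tors\le\prod_i\#A_i(K')_\tors .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
Choose a polarisation on each $A_i$ over $K'$. The model of $A_i$ over $k_{A_i}$ is semistable, and $k_{A_i}\subseteq K'(A_i[12])$ has degree $\ll d$. So Corollary \ref{cor:uncond} applies with $\alpha=\beta$ bounded by a power of $2d$, and we conclude by \eqref{eq:series}.
\end{proof}

We use Vojta's conjecture in the following form \cite[Conjecture 2.3]{Voj}.

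\begin{conjecture}[Vojta]\label{conj:vojta}
Let $S$ be a smooth projective variety over a number field $k_0$, let $D$ be a normal crossings divisor on $S$, and fix a model of $(S,D)$ over $\mathcal O_{k_0}$. Let $M$ be a big line bundle, let $\varepsilon>0$ and let $d\ge1$. Then, outside a proper closed subset, every $y\in S(\Qb)$ of degree at most $d$ over $k_0$ satisfies
\[
h_{K_S+D}(y)\le\frac1{[F:\Q]}\Big(\log|\on{disc}F|+\sum_{\p}\log \mathrm N\p\Big)+\varepsilon h_M(y)+O(1),
\]
where $F=k_0(y)$ and $\p$ runs over the primes of $F$ at which $y$ meets $D$.
\end{conjecture}

The right hand side does not decrease when $F$ is enlarged, because the exponent of the different at a prime of ramification index $e$ is at least $e-1$. It is well known that the conjecture implies a Szpiro inequality. We include the proof because the exceptional set may depend on $d$, whereas we need a leading constant which does not.

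\begin{lemma}\label{lem:szpiro}
Assume Conjecture \ref{conj:vojta}. There are constants $\alpha=\alpha(g)$ and $\beta=\beta(g,d)$ such that $h(A)\le\alpha\,s(A/k)+\beta$ for every abelian variety $A$ of dimension $g$ over a number field $k$ of degree at most $d$.
\end{lemma}

\begin{proof}
Replace $A$ by $Z=(A\times A^\vee)^4$ and $k$ by $k(Z[3])$. This extension has degree $\ll1$ and is unramified outside $3$ and the bad primes, so the new value of $s$ is at most $2s(A/k)+O_g(1)$. It therefore suffices to treat points $y$ of bounded degree on the moduli space $\mathcal A$ of principally polarised abelian varieties of dimension $8g$ with level $3$ structure. Let $\mathcal A^*$ be its minimal compactification and $\omega$ the ample Hodge bundle. By Faltings' comparison of heights \cite{Fal} we have $h(Z)\le2h_\omega(y)+O(1)$.

By noetherian induction, it is enough to prove the inequality on a dense open subset of each positive-dimensional subvariety of $\mathcal A_{\Qb}$, with $\alpha$ independent of the subvariety. Let $S$ be a projective resolution of its closure in $\mathcal A^*$, chosen so that the reduced preimage $D$ of the boundary has normal crossings. Then $\omega$ is big on $S$.

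The class $K_S+D-\gamma\omega$ is pseudo-effective, for some $\gamma>0$ depending only on $g$. This is a standard curvature argument; compare \cite{Bru}. The Chern form $\Omega$ of the Hodge metric is a multiple of the Siegel metric. Its bisectional curvature is non-positive, and its holomorphic sectional curvature is bounded above by a negative constant. Both bounds pass to complex submanifolds, and give $-\on{Ric}\Omega\ge\gamma\Omega$ on the open set where $S\setminus D\to\mathcal A$ is an immersion. So $\Omega^{\dim S}$ and the Hodge metric define a metric on $K_S+D-\gamma\omega$ whose local weights are plurisubharmonic on $S\setminus D$. Near $D$ the form $\Omega$ has Poincar\'e growth by the Schwarz lemma, and the Hodge metric has logarithmic growth. The weights are thus bounded above by $O(\log\log(1/|z|))$, where $z$ is a local equation of $D$. They therefore extend plurisubharmonically across $D$, as required.

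It follows that $K_S+D-\frac23\gamma\omega$ is big, so $h_{K_S+D}\ge\frac23\gamma h_\omega-O(1)$ outside a proper closed subset. Away from finitely many primes, $y$ can meet $D$ only where $Z$ has bad reduction. Let $k_0$ be a field of definition of $S\to\mathcal A^*$. Conjecture \ref{conj:vojta}, with $M=\omega$, $\varepsilon=\gamma/3$ and $F$ enlarged to $k\cdot k_0$, gives $\frac13\gamma h_\omega(y)\le s(Z/k)+O(1)$ on a dense open subset.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vojta}]
Suppose first that $A$ is geometrically simple and polarised. Since $[k_A:\Q]\ll d$, Lemma \ref{lem:szpiro} lets us apply Lemma \ref{lem:compare} with $\alpha$ depending only on $g$, and $\beta$ only on $g$ and $d$. In the first alternative, $(A\times A^\vee)^4$ defines a point of bounded height and degree on a moduli space of principally polarised abelian varieties. There are finitely many such points \cite{Fal}, and so finitely many possibilities for the isogeny class of $A_{\Qb}$.

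In the second alternative, $A(K)$ has $\ll d^{2n}$ points of height at most $h(A)/(c_2\alpha^2d^2)$. This bounds the torsion. If $P$ has infinite order, then some multiple $jP$ with $1\le j\ll d^{2n}$ has height greater than $h(A)/(c_2\alpha^2d^2)$, and so $\hat h(P)\gg h(A)/d^{4n+2}$.

Finally, let $\mathcal E$ consist of the classes arising in the first alternative, for all dimensions at most $g$ and all degrees at most $3^{4g^2}d$. For general $A$ with no simple factor in $\mathcal E$, the $i$-th factor in \eqref{eq:series} is $\ll d^{16\dim A_i}$, and so the product is $\ll d^{16g}$.
\end{proof}

\subsection{Examples}\label{sec:examples}

None of the following depends on Vojta's conjecture.

\begin{enumerate}
\item Let $E$ be any elliptic curve over $\Q$ and $\ell$ a prime. Then $E^g$ has at least $\ell^g$ torsion points over some field of degree less than $\ell^2$. There are infinitely many isogeny classes of such $E$ over $\Qb$. So the exponent $16g$ in Corollary \ref{cor:vojta} cannot be replaced by anything less than $g/2$, whatever finite sets of exceptions are allowed.

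\item Suppose $A$ has potentially good reduction everywhere. Then $s(A)$ is the logarithm of the root discriminant of $k_A$. The conductor gives no information, and the content of Theorem \ref{thm:main} lies entirely in Steps 3 to 5. Up to finitely many primes, this is the situation for the fibres of an abelian scheme over a proper base, which were considered in \cite[Corollary 3.5]{Hol}.

\item Let $U$ be a smooth geometrically connected curve over $\Q$, let $t$ be a non-constant regular function on $U$, and let $A/U$ be a non-isotrivial principally polarised abelian scheme. Consider points $u\in U(\Qb)$ with $t(u)^e=m$, where $m\ge2$ is a squarefree integer, and write $k=k_{A_u}$. The moduli map is quasi-finite, so $[k(u):k]\le e_0$ for some $e_0$ depending only on the family.

Suppose $e\ge2e_0$. Every prime of $k(u)$ dividing $m$ has ramification index at least $e$ over $\Q$, so every prime of $k$ dividing $m$ is ramified. Hence $s(A_u)\ge\frac12\log m$, while $h(A_u)=O(1+h(t(u)))=O(\log m)$. By Corollary \ref{cor:uncond}, whenever $A_u$ is geometrically simple we have
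\[
\#A_u(K)_\tors\le C\,[K:\Q]^\kappa
\]
for every number field $K\supseteq\Q(u)$. The constant $C$ depends only on the family and on $t$, and not on $m$ or $e$. Nothing is assumed about how $A$ degenerates at the boundary of $U$.
\end{enumerate}

\end{document}
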